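\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}

\newcommand{\CC}{\mathbb C}
\newcommand{\HH}{\mathbb H}
\newcommand{\KK}{\mathbb K}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\newcommand{\ee}{\mathbf e}
\newcommand{\Eins}{\mathbf I}
\newcommand{\Atbil}{\mathcal A_t^{\rm bil}}
\newcommand{\Asixbil}{\mathcal A_6^{\rm bil}}
\newcommand{\Gtbil}{\Gamma_t^{\rm bil}}
\newcommand{\Gsixbil}{\Gamma_6^{\rm bil}}
\newcommand{\Gtnat}{\Gamma_t^\natural}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}
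\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\Lift}{Lift}

\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\title{The Kodaira Dimension of the Moduli Spaces\\
of Bilevel Abelian Surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

Let $\Atbil$ be Mukai's moduli space \cite{Mu2} of abelian surfaces
carrying a polarisation of type $(1,t)$ and a weak bilevel structure. It is a
Siegel modular threefold. By its Kodaira dimension $\kappa$, geometric genus
$p_g$ and plurigenera $P_m$ we mean those of a smooth projective model.

For $2\le t\le 5$ the space $\Atbil$ is rational \cite{Mu2}. Sankaran and
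Spandaw \cite{SS} proved that $p_g(\Asixbil)\ge 3$ and
$\kappa(\Asixbil)\ge 1$. Borisov's finiteness theorem \cite{Bo} implies that
$\Atbil$ is of general type for large $t$, and the best explicit result known
to us is that of Sankaran \cite{Sa}, who proved this for odd $t\ge 17$. Here
we determine the Kodaira dimension for every $t\geq 6$.

\begin{thmA}
{\rm (i)} $\Atbil$ is of general type for every $t\ge 7$.

{\rm (ii)} $P_m(\Asixbil)=2m+1$ for all $m\ge 1$. In particular
$p_g(\Asixbil)=3$ and $\kappa(\Asixbil)=1$.
\end{thmA}

Thus $\kappa(\Atbil)$ is $-\infty$, $1$ or $3$ according as $t\le 5$, $t=6$
or $t\ge 7$. In the one intermediate case we can also identify the threefold.
Let $C\cong\PP^1$ be the modular curve of $\Gamma(2)\cap\Gamma_1(3)$, which
classifies elliptic curves with a full level~$2$ structure and a point of
order~$3$. Let $\cE\to C$ be its elliptic modular surface, and let
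$\cE'\to C$ be the elliptic surface obtained by dividing the fibres by the
subgroup generated by the point of order~$3$.

\begin{thmB}
$\Asixbil$ is birational to $\cE\times_C\cE'$, and the projection to $C$ is
its Iitaka fibration.
\end{thmB}

The use of cusp forms of low weight to prove general type results is well
established: see for instance \cite{GHS}. Usually it is combined with an
estimate of the obstructions to extending pluricanonical forms, and \cite{Sa}
also proceeds by estimating obstructions. We need no such estimate. We show
that a single paramodular cusp form of weight $4$, $5$ or $6$ already vanishes
to high enough order along all the ramification and boundary divisors,
including those over the point cusps. The forms are Gritsenko lifts \cite{Gr}
of products of theta functions of the kind used in \cite{GN} and \cite{GH}.

For $t=6$ we take from \cite{GN} and \cite{SS} three cusp forms of weight~$3$
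and their divisors in $\HH_2$. We prove that they generate the canonical ring
by counting zeros of Fourier--Jacobi coefficients. Gritsenko and Hulek
\cite[\S3]{GH} used bounds on the vanishing of Jacobi forms in a related way,
to find the geometric genus of some abelian covers of paramodular threefolds.
Theorem~B comes from the action of a group of order $864$ on the generic fibre
of the canonical map.

\section{Compactification}

We assume throughout that $t\ge5$, and write $\ee(x)=e^{2\pi ix}$. As in
\cite{Mu2} and \cite{SS}, $\Atbil=\Gtbil\backslash\HH_2$, where
$\Gtbil=\Gtnat\cup\zeta\Gtnat$, $\zeta=\diag(-1,1,-1,1)$ and
\[
\Gtnat=\left\{\gamma\in\Sp(4,\ZZ)\;\middle|\;\gamma-\Eins_4\in
\begin{pmatrix}
t\ZZ&\ZZ&t\ZZ&t\ZZ\\ t\ZZ&t\ZZ&t\ZZ&t^2\ZZ\\
t\ZZ&\ZZ&t\ZZ&t\ZZ\\ \ZZ&\ZZ&\ZZ&t\ZZ
\end{pmatrix}\right\}.
\]
Matrices act on column vectors, and
$\langle x,y\rangle=x_1y_3+x_2y_4-x_3y_1-x_4y_2$. Consider the dual lattices
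\[
\Lambda=\ZZ e_1+t\ZZ e_2+\ZZ e_3+\ZZ e_4,\qquad
\Lambda^\vee=\ZZ e_1+\ZZ e_2+\ZZ e_3+t^{-1}\ZZ e_4.
\]
The paramodular group $\Gamma_t$ is the stabiliser of $\Lambda$ in
$\Sp(4,\QQ)$. Comparing entries gives
\begin{equation}\label{nat}
\Gtnat=\{\gamma\in\Gamma_t\mid(\gamma-1)\Lambda^\vee\subset\Lambda,\
(\gamma-1)\Lambda\subset t\Lambda^\vee\}.
\end{equation}
So $\Gtnat$ is the kernel of the map $\Gamma_t\to\SL(2,\ZZ/t)^2$ given by the
actions on $\Lambda/t\Lambda^\vee$ and $\Lambda^\vee/\Lambda$. The elements of
$\zeta\Gtnat$ act by $-1$ on the first of these and by $+1$ on the second.
Let $j_1,j_2\colon\SL(2,\ZZ)\to\Gamma_t$ be the embeddings given by the
actions on the pairs $(e_1,e_3)$ and $(te_2,e_4)$. Their images together map
onto $\SL(2,\ZZ/t)^2$. Hence $\Gtbil$ is normal in $\Gamma_t$, and
\begin{equation}\label{galois}
\Gamma_t=\Gtnat\cdot j_1\big(\SL(2,\ZZ)\big)\,j_2\big(\SL(2,\ZZ)\big),\qquad
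\Gamma_t/{\pm\Gtbil}\cong\PSL(2,\ZZ/t)^2,
\end{equation}
where $\PSL=\SL/{\pm1}$.

We write points of $\HH_2$ as
$Z=\left(\begin{smallmatrix}\tau&tz\\ tz&tw\end{smallmatrix}\right)$.
For $\alpha=\left(\begin{smallmatrix}a&b\\ c&d\end{smallmatrix}\right)$, the
element $j_1(\alpha)$ has automorphy factor $c\tau+d$ and acts by
\begin{equation}\label{j1}
(\tau,z,w)\longmapsto
\Big(\alpha\tau,\ \frac{z}{c\tau+d},\ w-\frac{ctz^2}{c\tau+d}\Big).
\end{equation}
The involution $V_t\in\Sp(4,\RR)$ with $V_te_1=\sqrt t\,e_2$ and
$V_te_3=e_4/\sqrt t$ interchanges $\tau$ and $w$, and conjugates $j_1$ to
$j_2$ and $\zeta$ to $-\zeta$. Since $\sqrt t\,V_t$ takes $\Lambda^\vee$ to
$\Lambda$ and $\Lambda$ to $t\Lambda^\vee$, it normalises $\Gamma_t$, $\Gtnat$
and $\pm\Gtbil$. We put $\Gamma_t^+=\langle\Gamma_t,V_t\rangle$. For any
integers $\lambda,\mu,l$, the group $\Gtnat$ contains an element acting by
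\begin{equation}\label{heis}
(\tau,z,w)\longmapsto
\big(\tau,\ z+\lambda\tau+\mu,\ w+t(\lambda^2\tau+2\lambda z+l)\big).
\end{equation}

The first lemma is a version for general $t$ of \cite[Lemma~1.1]{SS}; compare
also \cite{Sa}.

\begin{lemma}\label{neat}
$\Gtnat$ is neat, and the trace of any element of $\zeta\Gtnat$ is divisible
by~$t$. A nontrivial torsion element of $\Gtbil$ lies in $\zeta\Gtnat$ and is
conjugate to $\zeta$ in $\Sp(4,\QQ)$.
\end{lemma}

\begin{proof}
If $\gamma\in\Gtnat$ then $(\gamma-1)^2\Lambda^\vee\subset t\Lambda^\vee$. So
the eigenvalues of $\gamma$ are units congruent to $1$ modulo $\sqrt t$ in the
ring of algebraic integers, and so is every element $\varepsilon$ of the group
that they generate. If $\varepsilon$ is a root of unity, all conjugates of the
algebraic integer $(\varepsilon-1)/\sqrt t$ have absolute value at most
$2/\sqrt t<1$, so $\varepsilon=1$.

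An element of $\zeta\Gtnat$ has traces $-2$ and $2$ on the free
$\ZZ/t$-modules $\Lambda/t\Lambda^\vee$ and $\Lambda^\vee/\Lambda$. This gives
the second assertion. A nontrivial torsion element of $\Gtbil$ is not in
$\Gtnat$ but its square is, so it is an involution. It is not $-\Eins_4$,
because of its trace. Its eigenspaces are therefore two orthogonal symplectic
planes.
\end{proof}

We call the fixed locus in $\HH_2$ of an involution of $\Gtbil$ a
\emph{mirror}. A mirror is a translate of $\{z=0\}$ under $\Sp(4,\QQ)$, and
$\Gamma_t^+$ permutes the mirrors. The surfaces
\begin{equation}\label{standard}
\{2z=\lambda\tau+\mu\},\qquad\lambda,\mu\in\ZZ,
\end{equation}
are mirrors: such a surface is fixed by $\zeta$ followed by \eqref{heis} with
$l=\lambda\mu$.

\begin{lemma}\label{involutions}
Let $\gamma\in\Gtbil$ be an involution with eigenspaces $W_\pm\subset\QQ^4$,
and put $\Lambda_+=\Lambda\cap W_+$. Let $\SL(\Lambda_+)\cong\SL(2,\ZZ)$ act
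trivially on $W_-$.

{\rm (i)} $\Gamma_t\cap\SL(\Lambda_+)$ contains $\Gamma(2)$. If $t$ is even it
contains a conjugate of $\Gamma_0(2)$.

{\rm (ii)} If $t$ is odd, the mirror of $\gamma$ is $\Gamma_t$-equivalent to
one of the surfaces \eqref{standard}.
\end{lemma}

\begin{proof}
(i) The projection $\Lambda'_+=\frac12(1+\gamma)\Lambda$ of $\Lambda$ to $W_+$
lies between $\Lambda_+$ and $\frac12\Lambda_+$. Any
$\alpha\in\SL(\Lambda_+)$ with $(\alpha-1)\Lambda'_+\subset\Lambda_+$
preserves $\Lambda$. This gives the first statement. For the second it is
enough to show that $\Lambda_+'/\Lambda_+$ has order at most $2$. This group
is isomorphic to the image of $1+\gamma$ on $\Lambda/2\Lambda$.

The form $\langle x,\gamma y\rangle$ is alternating and $\tr\gamma=0$. So in
the basis $e_1,e_3,te_2,e_4$ of $\Lambda$ we have
\[
\gamma=\begin{pmatrix}b\Eins_2&t\adj Q\\ Q&-b\Eins_2\end{pmatrix},\qquad
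b^2+t\det Q=1,
\]
where $Q$ is an integer matrix and $b\equiv-1\bmod t$. If $t$ is even then $b$
is odd and $\det Q=(1-b)\cdot\frac{1+b}{t}$ is even. Hence $1+\gamma$ has rank
at most $1$ modulo $2$.

(ii) The vector $(1+\gamma)e_2$ is congruent to $2e_2$ modulo $\Lambda$, so it
has order $t$ in $\Lambda^\vee/\Lambda$. A primitive vector $v$ of
$\Lambda^\vee$ on the same line also has order $t$, and $\gamma v=v$. Write
$t\langle v,\Lambda^\vee\rangle=r\ZZ$ with $r>0$. Then $r$ divides $t$, since
$\langle v,\Lambda\rangle=\ZZ$, and $(t/r)v\in\Lambda$. So $r=1$, and there is
a $v'\in\Lambda^\vee$ with $t\langle v,v'\rangle=1$. The form
$t\langle\ ,\ \rangle$ is integral on $\Lambda^\vee$, so $\ZZ v+\ZZ v'$ is an
orthogonal summand. Comparing determinants, its complement has a basis $u,u'$
with $\langle u,u'\rangle=1$. Thus some element of $\Gamma_t$ takes
$(u,v,u',v')$ to $(e_1,e_2,e_3,e_4/t)$, and we may assume that
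$\gamma e_2=e_2$.

Now $\gamma$ acts by $-1$ on $e_2^\perp/\QQ e_2$. So $\gamma\zeta\in\Gamma_t$
fixes $e_2$ and sends $e_1$, $e_3$ to $e_1+t\lambda e_2$, $e_3+t\mu e_2$ for
some integers $\lambda,\mu$. It follows that $\gamma$ sends $(\tau,z)$ to
$(\tau,-z+\lambda\tau+\mu)$, so its mirror is \eqref{standard}.
\end{proof}

Choose a $\Gtbil$-admissible collection of fans which is projective, and
regular for the translation lattices of $\Gtnat$ (see \cite{SC} and
\cite[IV.2]{FC}). By Lemma~\ref{neat} it defines a smooth projective toroidal
compactification $Y_t$ of $\Gtnat\backslash\HH_2$, on which $\zeta$ acts as an
involution. The quotient $X_t$ is a compactification of $\Atbil$. Let $D$ be
the reduced boundary divisor of $Y_t$ and $L$ the bundle of modular forms of
weight~$1$. Then $L$ is big and $K_{Y_t}=3L-D$: see \cite{Mum}.

We recall how the components of $D$ are described. Let $W\subset\QQ^4$ be an
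isotropic plane, let $u_1,u_2$ be a basis of $W\cap\Lambda$, and choose
$g\in\Sp(4,\QQ)$ with $ge_i=u_i$ for $i=1,2$. For a rational symmetric matrix
$S$ put
\begin{equation}\label{nS}
n(S)=g\begin{pmatrix}\Eins_2&S\\0&\Eins_2\end{pmatrix}g^{-1}\colon\quad
y\longmapsto y+\sum_{i,j}S_{ij}\langle u_j,y\rangle u_i .
\end{equation}
Let $U$ and $U^\natural$ be the lattices of those $S$ for which $n(S)$ lies in
$\Gamma_t$ and in $\Gtnat$ respectively. Each component of $D$ comes from a
ray in the fan attached to some $W$, that is, from a primitive positive
semidefinite $S\in U^\natural$. It lies over a boundary curve of the Satake
compactification if $S$ has rank~$1$, and over a point cusp if $S$ has
rank~$2$. A modular form $F$ with Fourier expansion
$F|g=\sum a(T)\ee(\tr TZ)$ vanishes along this component to order
\begin{equation}\label{order}
\min\{\tr TS\mid a(T)\ne0\}.
\end{equation}

\begin{proposition}\label{quotient}
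$X_t$ has canonical singularities. The ramification divisor $R$ of
$Y_t\to X_t$ is the closure of the image of the union of the mirrors.
\end{proposition}

\begin{proof}
The quotient of a smooth threefold by an involution has singularities only of
types $\frac12(1,1,0)$ and $\frac12(1,1,1)$, and these are canonical. The
description of $R$ is clear away from $D$.

Suppose that $\zeta$ fixes a component of $D$ pointwise. Consider the
corresponding divisor in the partial compactification at its cusp. Each
general point of this divisor is fixed by an element of $\zeta\Gtnat$
stabilising the cusp. The group is countable, so one such element $\gamma$
fixes the whole divisor.

If $S$ has rank $1$, conjugate in $\Sp(4,\QQ)$ so that the cusp is $\QQ e_2$.
Then one of $\pm\gamma$ lies in the rational Jacobi group, and it acts
trivially on the divisor $\HH\times\CC$ with coordinates $(\tau,z)$. It is
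therefore a translation in $w$.

If $S$ has rank $2$, then $g^{-1}\gamma g$ acts by
$Z\mapsto PZ\,{}^\top\!P+Q$. The linear part of this map fixes $S$, and it
acts trivially on $U^\natural/\ZZ S$, the cocharacter lattice of the open
orbit of the divisor. So it is unipotent. It is also semisimple, because $P$
preserves the definite form $S$. Hence it is trivial and $P=\pm\Eins_2$.

In both cases $\tr\gamma=\pm4$, which contradicts Lemma~\ref{neat}.
\end{proof}

\begin{corollary}\label{criterion}
Suppose that a nonzero modular form $F$ of weight $k$ for $\Gtnat$ vanishes to
order at least $\nu$ along every mirror and every component of $D$, and that
$3\nu>k$. Then $\Atbil$ is of general type.
\end{corollary}

\begin{proof}
The pullback of $K_{X_t}$ to $Y_t$ is $3L-D-R$, and
\[
\nu(3L-D-R)\sim(3\nu-k)L+\big(\Div_{Y_t}(F)-\nu(D+R)\big).
\]
The first term is big and the second is effective. So $K_{X_t}$ is big, and
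the result follows because $X_t$ has canonical singularities.
\end{proof}

\section{Modular forms and general type}

In this section all Siegel modular forms have trivial character. We first show
that cusp forms for the larger group $\Gamma_t$ are forced to vanish along $D$
to order more than one and, if the weight is small, along $R$ as well.

\begin{proposition}\label{boundary}
A cusp form $F$ for $\Gamma_t$ vanishes to order at least $2$ along every
component of $D$. If $t=9$ the order is at least $3$.
\end{proposition}

\begin{proof}
Choose the basis $u_1,u_2$ of $W\cap\Lambda$ so that $u_1/d_1$, $u_2/d_2$ is a
basis of $W\cap\Lambda^\vee$, with $d_1,d_2$ positive integers. The map
$y\mapsto(\langle u_1,y\rangle,\langle u_2,y\rangle)$ has kernel $W$. It takes
$\Lambda^\vee$ onto $\ZZ^2$ and $\Lambda$ onto $d_1\ZZ\oplus d_2\ZZ$. As
$\Lambda$ has index $t^2$ in $\Lambda^\vee$, we get $d_1d_2=t$. From
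\eqref{nS} we see that $S\in U$ if and only if $d_jS_{ij}\in\ZZ$ for all
$i,j$. From the first condition in \eqref{nat} we see that every
$S\in U^\natural$ is an integer matrix.

Suppose that $a(T)\ne0$. Then $T$ is positive definite and $\tr TS'\in\ZZ$ for
all $S'\in U$. So $T_{11}\in d_1\ZZ$, $T_{22}\in d_2\ZZ$ and $2T_{12}\in\ZZ$.
Hence $-4\det T$ is a negative integer and a square modulo $4t$. In particular
$4\det T\ge3$. If $t=9$ then $4\det T\ge5$, because $-3$ and $-4$ are not
squares modulo~$9$.

Let $S\in U^\natural$ be positive definite. The inequality of arithmetic and
geometric means, applied to the eigenvalues of $TS$, gives
\[
\tr TS\ge\sqrt{4\det T\det S}\ge\sqrt{4\det T}.
\]
So the integer $\tr TS$ is at least $2$, and at least $3$ if $t=9$.

Now let $S\in U^\natural$ be positive semidefinite of rank $1$. Then
$n(S)y=y+c\langle v,y\rangle v$, with $v\in\Lambda$ primitive and $c$ a
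positive integer. Write $\langle v,\Lambda\rangle=r\ZZ$ with $r>0$. Then
$S/(cr)\in U$, so $\tr TS$ is a positive multiple of $cr$. The second
condition in \eqref{nat} says that $crv\in t\Lambda^\vee$, that is,
$t\mid cr^2$. Hence $\tr TS\ge cr\ge\sqrt t>2$.

The proposition now follows from \eqref{order}.
\end{proof}

\begin{proposition}\label{mirrors}
Let $F\neq0$ be a cusp form of weight $k$ for $\Gamma_t$, and let $\nu$ be its
order of vanishing along a mirror. Then $k+\nu\ge6$, and $k+\nu\ge8$ if $t$ is
even.
\end{proposition}

\begin{proof}
In the notation of Lemma~\ref{involutions}, choose $g\in\Sp(4,\QQ)$ taking
$\QQ e_1+\QQ e_3$ to $W_+$. It takes $\{z=0\}$ to the mirror, so
\[
F|g=h(\tau,w)z^\nu+O(z^{\nu+1}),\qquad h\ne0.
\]
Extend $j_1$ to $\SL(2,\QQ)$. By \eqref{j1}, for any $\alpha\in\SL(2,\QQ)$ the
coefficient of $z^\nu$ in $F|gj_1(\alpha)$ is
$(c\tau+d)^{-k-\nu}h(\alpha\tau,w)$. This tends to $0$ as $\tau\to i\infty$,
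because $F$ is a cusp form. So for general $w$ the function $h(\,\cdot\,,w)$
is a nonzero cusp form of weight $k+\nu$ for the group
$j_1^{-1}(g^{-1}\Gamma_tg)$. By Lemma~\ref{involutions}(i) this group contains
a $\GL^+(2,\QQ)$-conjugate of $\Gamma(2)$, and of $\Gamma_0(2)$ if $t$ is
even. But $\Gamma(2)$ has no cusp forms of weight less than $6$, and
$\Gamma_0(2)$ has none of weight less than~$8$.
\end{proof}

To construct cusp forms we use Gritsenko's lifting (\cite{Gr}; see also
\cite[\S3]{GPY}). If $\phi\ne0$ is a Jacobi cusp form of weight $k$ and index
$t$, then
\begin{equation}\label{lift}
\Lift(\phi)=\sum_{m\ge1}m^{k-1}\sum_{ad=m}\ \sum_{b\bmod d}d^{-k}
\phi\Big(\frac{a\tau+b}{d},az\Big)\,\ee(mw)
\end{equation}
is a nonzero cusp form of weight $k$ for $\Gamma_t$. (These sources use a
conjugate of $\Gamma_t$, acting on
$\left(\begin{smallmatrix}\tau&z\\ z&w/t\end{smallmatrix}\right)$ rather than
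on $Z$.)

The theta series
\[
\vartheta(\tau,z)=\sum_{n\ {\rm odd}}(-1)^{(n-1)/2}\,\ee(n^2\tau/8+nz/2)
\]
vanishes for $z\in\ZZ\tau+\ZZ$. The function $\vartheta_a=\vartheta(\tau,az)$
is a Jacobi form of weight $\frac12$, index $\frac12a^2$ and multiplier
$v_\eta^3\times v_H^a$. Here $v_\eta$ is the multiplier of Dedekind's $\eta$,
and $v_H$ is a character of order $2$ of the Heisenberg group
\cite[\S1]{GH}. Hence if $e\ge0$, $e+3s=24$ and $a_1^2+\dots+a_s^2=2t$, then
\[
\phi=\eta^e\vartheta_{a_1}\cdots\vartheta_{a_s}
\]
is a Jacobi form of weight $(e+s)/2$ and index $t$, with trivial character.

If both $1$ and $2$ occur among the $a_i$ then $\phi$ is a cusp form, by the
argument of \cite[Lemma~1.2]{GH}. Indeed, each term $\ee(n\tau+lz)$ of $\phi$
satisfies
\[
4tn-l^2\ge\tfrac14\Big(\sum a_i^2\sum n_i^2-\big(\sum a_in_i\big)^2\Big)
\]
for some odd integers $n_i$. The right-hand side is positive, because $(n_i)$
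cannot be proportional to $(a_i)$.

\begin{proposition}\label{forms}
Let $t\ge7$.

{\rm (i)} If $4\nmid t$ and $t\ne9$, there is a nonzero cusp form of weight
$4$ for $\Gamma_t$.

{\rm (ii)} If $4\mid t$, there is a nonzero cusp form of weight $5$ for
$\Gamma_t$.

{\rm (iii)} There is a nonzero cusp form of weight $6$ for $\Gamma_9$ which
vanishes to order at least $4$ along every mirror.
\end{proposition}

\begin{proof}
By Gauss's theorem, a positive integer $N\equiv3\bmod8$ is a sum
$a^2+b^2+c^2$ of the squares of three positive odd integers. Put
$\Theta_N=\vartheta_a\vartheta_b\vartheta_c$. We lift the following Jacobi
cusp forms of index~$t$.
\[
\begin{array}{l|l|c}
t&\phi&\text{weight}\\ \hline
t\equiv3\bmod4,\ t\ge7&\vartheta_1^3\vartheta_2^2\,\Theta_{2t-11}&4\\
t\equiv2\bmod4,\ t\ge10&\vartheta_1\vartheta_2^4\,\Theta_{2t-17}&4\\
t\equiv1\bmod4,\ t\ge13&\vartheta_1^3\vartheta_2\vartheta_4\,\Theta_{2t-23}&4\\
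t\equiv0\bmod4,\ t\ge8&\eta^3\vartheta_1\vartheta_2^3\,\Theta_{2t-13}&5\\
t=9&\eta^6\vartheta_1^2\vartheta_2^4&6
\end{array}
\]
In the last line $\phi$ vanishes to order at least $4$ wherever
$2z\in\ZZ\tau+\ZZ$. This condition implies that
$2az\in\ZZ\frac{a\tau+b}{d}+\ZZ$. So every term of \eqref{lift} vanishes to
order at least $4$ along the surfaces \eqref{standard} (compare
\cite[Lemma~1.16]{GN}). By Lemma~\ref{involutions}(ii) the lift vanishes to
order at least $4$ along every mirror.
\end{proof}

\begin{proof}[Proof of Theorem A(i)]
Apply Corollary~\ref{criterion} to the forms of Proposition~\ref{forms}. In
cases (i) and (ii), Propositions~\ref{boundary} and~\ref{mirrors} allow us to
take $\nu=2$, and $k\le5<6$. In case (iii), Proposition~\ref{boundary} allows
us to take $\nu=3$, and $k=6<9$.
\end{proof}

\section{Pluricanonical forms for $t=6$}

From now on $t=6$. Let $\cH$, $\cH'$ and $\cB$ be the reduced divisors in
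$\HH_2$ formed by the $\Gamma_6^+$-translates of
\[
\{z=0\},\qquad\{\tau-7z+2w=0\},\qquad\{2z=\tau\}
\]
respectively. These three surfaces are the fixed loci of the involutions
$\zeta_0,\zeta_2,\zeta_1\in\Gsixbil$ of \cite[\S3]{SS}. So every component of
$\cH$, $\cH'$ or $\cB$ is a mirror. The three orbits are distinct. By
\eqref{galois}, $\cH$ is also the $\Gsixbil$-orbit of $\{z=0\}$, because $V_6$
and the images of $j_1$ and $j_2$ preserve $\{z=0\}$.

We need the following facts about three forms constructed by Gritsenko and
Nikulin \cite{GN}.

\begin{proposition}[{\cite[Propositions 2.1, 2.2 and 3.1]{SS}}]\label{three}
There are cusp forms $F_3$, $F_3'$, $F_3''$ of weight $3$ for $\Gamma_6^+$,
with characters that are trivial on $\Gsixbil$, whose divisors in $\HH_2$ are
\[
\Div(F_3)=\cH+5\cH'+\cB,\quad
\Div(F_3')=5\cH+\cH'+\cB,\quad
\Div(F_3'')=3\cH+3\cH'+\cB.
\]
Multiplied by $d\tau\wedge dz\wedge dw$, they give holomorphic $3$-forms
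$\omega$, $\omega'$, $\omega''$ on a smooth projective model of $\Asixbil$.
\end{proposition}

By Koecher's principle, holomorphic modular forms of weight $0$ are constant.
So we may scale the forms to have $F_3F_3'=(F_3'')^2$.

Let $\cM_m$ be the space of modular forms of weight $3m$ for $\Gsixbil$ that
vanish to order at least $m$ along every mirror. The map $\HH_2\to\Asixbil$ is
ramified to order $2$ along the mirrors. Hence an $m$-canonical form on a
smooth projective model pulls back to
$F\,(d\tau\wedge dz\wedge dw)^{\otimes m}$ with $F\in\cM_m$, and
\begin{equation}\label{upper}
P_m(\Asixbil)\le\dim\cM_m.
\end{equation}

Recall that $\eta^4=\ee(\tau/6)+\cdots$ has weight $2$ for $\SL(2,\ZZ)$ and no
zeros in $\HH$. Its character $\chi$ has order $6$ and factors through
$\PSL(2,\ZZ/6)$.

\begin{lemma}\label{leading}
If $F\in\cM_m$ is nonzero, there are an integer $j\ge0$ and a constant
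$c\ne0$ such that
\[
F=c\,\big(\eta(\tau)\eta(w)\big)^{8m+4j}z^{m+2j}+O(z^{m+2j+1}).
\]
\end{lemma}

\begin{proof}
Invariance under $\zeta$ gives $F(\tau,-z,w)=(-1)^mF(\tau,z,w)$. So the
leading term of $F$ is $h(\tau,w)z^{m+2j}$ for some $j\ge0$ and $h\neq0$. By
\eqref{j1} and its analogue for $j_2$, the function $h$ transforms with weight
$4m+2j$ under $\Gamma(6)$ in each variable.

By \eqref{heis} there is an expansion
$F=\sum_{n\in\ZZ}\phi_n(\tau,z)\ee(nw/6)$, in which
\[
\phi_n(\tau,z+\lambda\tau+\mu)=
\ee\big({-n}(\lambda^2\tau+2\lambda z)\big)\phi_n(\tau,z).
\]
So $\phi_n(\tau,\cdot\,)$ either vanishes identically or has exactly $2n$
zeros modulo $\ZZ\tau+\ZZ$ \cite[Theorem~1.2]{EZ}. The equations of the
mirrors \eqref{standard} do not involve $w$, so $\phi_n$ vanishes along each
of them at least to the order that $F$ does. That order is $m+2j$ at $z=0$,
and at least $m$ at each of the other three half-periods. Hence $\phi_n=0$
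unless $n\ge2m+j$, and for fixed $\tau$
\[
h(\tau,w)=O\big(\ee((2m+j)w/6)\big)\qquad\text{as } w\to i\infty.
\]

For any $\alpha\in\SL(2,\ZZ)$ the form $F|j_2(\alpha)$ also lies in $\cM_m$
and has the same value of $j$. So the corresponding estimate holds at every
cusp of $\Gamma(6)$. Thus $h(\tau,w)/\eta(w)^{8m+4j}$ is a holomorphic
function of $w$ on the compact curve $X(6)$, and it is independent of $w$. The
same argument for $F|V_6\in\cM_m$ shows that $h(\tau,w)/\eta(\tau)^{8m+4j}$ is
independent of $\tau$.
\end{proof}

\begin{theorem}\label{ring}
The canonical ring of $\Asixbil$ is
$\CC[\omega,\omega',\omega'']/\big(\omega\omega'-(\omega'')^2\big)$. Its part
of degree $m$ has dimension $2m+1$.
\end{theorem}

\begin{proof}
Let $F$ and $j$ be as in Lemma~\ref{leading}, and suppose that $j\ge2m$. Then
$F$ vanishes to order at least $5m$ along $\{z=0\}$, and hence along all of
$\cH$. It also vanishes to order at least $m$ along $\cH'$ and $\cB$. So
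$F/(F_3')^m$ is holomorphic of weight $0$, hence constant, and $j=2m$.

Therefore $0\le j\le2m$ for every nonzero $F\in\cM_m$. Filter $\cM_m$ by the
order of vanishing along $\{z=0\}$. By Lemma~\ref{leading} each graded piece
has dimension at most $1$, so $\dim\cM_m\le2m+1$.

On the other hand, the monomial $F_3^a(F_3'')^b(F_3')^c$ of degree $m$ has
$j=b+2c$, and this takes every value from $0$ to $2m$. So the monomials span a
space of $m$-canonical forms of dimension at least $2m+1$. By \eqref{upper}
they span all the $m$-canonical forms, and $P_m=2m+1$. The ring in the
statement thus maps onto the canonical ring, and the two have the same Hilbert
function.
\end{proof}

This completes the proof of Theorem~A.

\begin{remark}
The inequality $3\nu>k$ in Corollary~\ref{criterion} cannot be weakened to
$3\nu\ge k$. For $t=6$ the form $F_3$ satisfies the vanishing hypotheses with
$k=3$ and $\nu=1$.
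\end{remark}

\section{The Iitaka fibration}

Put $f=\omega''/\omega$, so that $\omega'/\omega=f^2$, and let $\KK=\CC(f)$.
By Theorem~\ref{ring} every pluricanonical map of $\Asixbil$ is $f$ followed
by an embedding of $\PP^1$. So $f$ is the Iitaka fibration, and its generic
fibre is a geometrically irreducible surface over $\KK$ of Kodaira
dimension~$0$. Let $A$ be the minimal model of this surface. It carries the
nonzero regular $2$-form $\omega/df$, so over $\overline\KK$ it is a K3
surface or an abelian surface. Its birational automorphisms are biregular.

\begin{proposition}\label{abelian}
$A$ is an abelian surface over $\KK$. It has an automorphism $\rho$, defined
over $\KK$, whose eigenvalues on the tangent space are $\ee(1/3)$ and
$\ee(-1/3)$. If $\varpi=1-\rho$, then every point of the kernel of $2\varpi$
is $\KK$-rational.
\end{proposition}

\begin{proof}
By \eqref{galois} the group $G=\PSL(2,\ZZ/6)^2$ acts faithfully on $\Asixbil$.
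It acts on $\omega$ and $\omega''$ by characters, which can be read off from
the leading terms of $F_3$ and $F_3''$. By Lemma~\ref{leading} these are
multiples of $(\eta(\tau)\eta(w))^8z$ and $(\eta(\tau)\eta(w))^{12}z^3$. So
$(\alpha,\beta)\in G$ multiplies $\omega$ and $\omega''$ by the square and the
cube of $\chi(\alpha)\chi(\beta)$. Hence
\[
G_0=\{(\alpha,\beta)\in G\mid\chi(\alpha)\chi(\beta)=1\}
\]
fixes $f$ and $\omega$. It acts faithfully on $A$ over $\KK$ and preserves the
$2$-form.

We have $\PSL(2,\ZZ/6)\cong\mathfrak S_3\times\mathfrak A_4$, and $\ker\chi$
is its commutator subgroup $\ZZ/3\times(\ZZ/2)^2$. The element
$u=\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$ corresponds to a
transposition in the first factor and a $3$-cycle in the second. Thus
\[
G_0=N\rtimes\langle\sigma\rangle,\qquad
N=(\ker\chi)^2\cong(\ZZ/3)^2\times(\ZZ/2)^4,\qquad\sigma=(u,u^{-1}).
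\]
The element $\sigma$ has order $6$. It acts on $N$ by an automorphism of order
$6$ that fixes only the identity. So $N$ is the commutator subgroup of $G_0$
and is its own centraliser in $G_0$. Also $\sigma^2$ commutes with the
subgroup $(\ZZ/3)^2$ of $N$.

By Mukai's theorem \cite{Mu1}, a finite group acting faithfully on a K3
surface in characteristic $0$ and preserving its $2$-form embeds in the
Mathieu group $M_{23}$. That group has order
$2^7\cdot3^2\cdot5\cdot7\cdot11\cdot23$, whereas $|G_0|=2^5\cdot3^3$. So $A$
is geometrically an abelian surface.

The action on $1$-forms gives a homomorphism $G_0\to\SL(2,\overline\KK)$. Its
image has no element of order $4$, since $G$ has exponent $6$. By the
classification of the finite subgroups of $\SL(2)$, the image is cyclic. So
the kernel contains $N$. The kernel consists of translations, so it is abelian
and therefore equal to $N$. Consequently $\sigma$ has eigenvalues
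$\ee(\pm1/6)$ on $1$-forms. The number of its fixed points is
$|1-\ee(1/6)|^4=1$. This unique fixed point is $\KK$-rational, and we take it
as the origin.

Put $\rho=\sigma^2$. The group $N$ is now a subgroup of $A(\KK)$. Its $2$-part
is $A[2]$. Its $3$-part commutes with $\rho$, so it is contained in
$\ker\varpi$, and both groups have order $9$. Hence $N=\ker 2\varpi$.
\end{proof}

Write $\cO=\ZZ[\rho]$, the ring of Eisenstein integers, in which $\varpi$
generates the prime above~$3$. Extend $A$ to an abelian scheme over a Zariski
open set $B\subset\PP^1$, and fix $b\in B$. Then $M=H_1(A_b,\ZZ)$ is a free
$\cO$-module of rank $2$. The monodromy group $\Pi$ acts $\cO$-linearly on
$M$, and by Proposition~\ref{abelian}
\begin{equation}\label{level}
(\gamma-1)M\subset2\varpi M\qquad\text{for all }\gamma\in\Pi.
\end{equation}
We shall use the equivalence between abelian schemes over $B$ and polarisable
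integral variations of Hodge structure of type $\{(-1,0),(0,-1)\}$
\cite[4.4.3]{De}.

\begin{lemma}\label{split}
$A$ contains an elliptic curve $E$ over $\KK$, with nonconstant $j$-invariant,
such that $A=E+\rho E$. The group $E(\KK)$ contains $E[2]$ and a point of
order $3$.
\end{lemma}

\begin{proof}
The local monodromies around the points of $\PP^1\setminus B$ generate $\Pi$,
and they are quasi-unipotent. By \eqref{level} their eigenvalues are congruent
to $1$ modulo $2\varpi$. Since $|2\varpi|>2$, the argument of
Lemma~\ref{neat} shows that they are unipotent. They are not all trivial.
Otherwise the period map would be a single-valued map from $B$ to a bounded
domain, hence constant, and $\Asixbil$ would be birational to
$\PP^1\times A_b$, contradicting Theorem~\ref{ring}.

Choose a $\rho$-invariant polarisation of $A$. Its Riemann form is the trace
of a nondegenerate skew-hermitian form $\psi$ on the $\QQ(\rho)$-vector space
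$M_\QQ$. Since $\Pi$ is generated by unipotent elements,
$\Pi\subset\SU(\psi)$. If $\gamma\in\Pi$ is unipotent and nontrivial, the
image of $\gamma-1$ is an isotropic line. So $M_\QQ$ has a basis $x_1,x_2$ in
which $\psi$ has matrix
$\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$. In this basis
the rational and real points of $\SU(\psi)$ are $\SL(2,\QQ)$ and $\SL(2,\RR)$.

The complex structure of any fibre, transported to $M_\RR$, is unitary for
$\psi$. As an $\cO\otimes\RR$-linear map it has eigenvalues $i$ and $-i$,
because $\rho$ has two different eigenvalues on the tangent space. So it has
determinant $1$ and lies in $\SL(2,\RR)$. Therefore $\QQ x_1+\QQ x_2$ is a
subvariation of Hodge structure. It defines an elliptic curve $E\subset A$
with $E+\rho E=A$. Some local monodromy of $E$ has infinite order, so $j(E)$
is not constant.

We have $E[2]\subset A[2]\subset A(\KK)$. Finally, $\Pi$ acts trivially on
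$M/\varpi M$ and on $\varpi M/3M$, so it acts on $A[3]$ through a $3$-group.
Hence it fixes a nonzero point of $E[3]$.
\end{proof}

\begin{lemma}\label{universal}
There is an isomorphism $\PP^1\cong C$ under which $E$ is the generic fibre of
$\cE$.
\end{lemma}

\begin{proof}
The group $\Gamma(2)\cap\Gamma_1(3)$ is torsion-free, and its image in
$\PSL(2,\ZZ)$ has index $24$. Its cusps are regular, and the singular fibres
of $\cE$ are three of type $I_2$ and three of type $I_6$. By
Lemma~\ref{split}, $E$ is the pullback of $\cE$ under a map $\PP^1\to C$ of
some degree $d\ge1$.

The minimal elliptic surface $\Sigma\to\PP^1$ with generic fibre $E$ is then
semistable, with Euler number $24d$. So its relative dualising sheaf is the
pullback of $\cO_{\PP^1}(2d)$. As in \cite{Sch}, the threefold
$\Sigma\times_{\PP^1}\Sigma$ has only ordinary double points. Its canonical
sheaf is the pullback of $\cO_{\PP^1}(4d-2)$, so it has geometric genus
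$4d-1$. An isogeny $A\to E\times E$ gives a dominant rational map from
$\Asixbil$ to this threefold. Hence $4d-1\le p_g(\Asixbil)=3$, and $d=1$.
\end{proof}

It remains to locate $A$ in the isogeny class of $E\times E$. Let $E'$ be the
generic fibre of $\cE'$.

\begin{proposition}\label{product}
$A\cong E\times E'$ over $\KK$.
\end{proposition}

\begin{proof}
By Lemma~\ref{universal} there is a basis $y_1,y_2$ of $H_1(E_b,\ZZ)$ in which
$\Pi$ acts as the whole of $\Gamma(2)\cap\Gamma_1(3)$, and the marked point of
order $3$ is $y_1/3$. It is also a $\QQ(\rho)$-basis of $M_\QQ$. Apply
\eqref{level} to $\left(\begin{smallmatrix}1&2\\0&1\end{smallmatrix}\right)$
and $\left(\begin{smallmatrix}1&0\\6&1\end{smallmatrix}\right)$. Since
$3\cO=\varpi^2\cO$, we find that $M$ is stable under
\[
\begin{pmatrix}0&\varpi^{-1}\\0&0\end{pmatrix}\qquad\text{and}\qquad
\begin{pmatrix}0&0\\ \varpi&0\end{pmatrix}.
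\]
The two products of these matrices are the coordinate projections. So
$M=\mathfrak ay_1\oplus\mathfrak by_2$ for fractional ideals $\mathfrak a$,
$\mathfrak b$ with $\varpi^{-1}\mathfrak b\subset\mathfrak a$ and
$\varpi\mathfrak a\subset\mathfrak b$. Thus $\mathfrak a=c\cO$ and
$\mathfrak b=c\varpi\cO$ for some $c\in\QQ(\rho)^\times$.

Now $\cO=\ZZ\oplus\ZZ\varpi$ and $\varpi\cO=3\ZZ\oplus\ZZ\varpi$, so
\[
M=c\varpi\,(\ZZ y_1+\ZZ y_2)\ \oplus\ 3c\,\big(\tfrac13\ZZ y_1+\ZZ y_2\big).
\]
Multiplication by an element of $\QQ(\rho)$ commutes with the monodromy and
with the complex structures of the fibres. So this is a decomposition of
variations of Hodge structure, and the two summands are isomorphic to those of
$E$ and $E'$.
\end{proof}

The function field of $\Asixbil$ is $\KK(A)$, so Theorem~B follows from
Lemma~\ref{universal} and Proposition~\ref{product}.

\end{document}
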